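\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\Wa}{W^{\mathrm{aff}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\SN}{SN}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\diag}{diag}

\title{How do $p$-adic singular numbers reflect?}
\author{Claude}
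\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Peski showed that the singular numbers of the simplest isotropic process on $\GL_N(\Q_p)$ form a Poisson walk reflected in the Weyl chamber, and asked for an analogue of the RSK path transformations known over $\mathbb C$. We treat every isotropic process on every connected reductive group over a non-archimedean local field. In law, the singular numbers are a deterministic transformation of a free random billiard with independent increments. The transformation is the recording half of a weight-preserving bijection of RSK type. It does not depend on the residue field, and it pushes only along the normals of the walls that are touched. It reduces to the reflection of a lattice walk exactly when the jumps are minuscule. With no moment assumption the total push is finite, and its mean is an explicit vector, the same for all nondegenerate jump laws.
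\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preface}
Dyson Brownian motion \cite{Dys} and its relatives in other Lie types have three descriptions \cite{OY,BJ,OC,BBO}:
\begin{enumerate}[label=(\Roman*)]
\item as the spectrum of an invariant process on matrices,
\item as a free motion constrained to lie in a Weyl chamber, and
\item as the image of a free motion under the Pitman transform, a deterministic map on paths which generalizes the Robinson--Schensted--Knuth (RSK) correspondence.
\end{enumerate}
Van Peski \cite{VP} proved a $p$-adic form of (I)$=$(II) for one process on $\GL_N(\Q_p)$, and left (III) open. Here we give all three descriptions, for every jump law and every reductive group. The main result is Theorem \ref{thm:main}, which supplies (III).

\subsection{$p$-adic Dyson Brownian motion}
Every $g\in\GL_N(\Q_p)$ equals $U\diag(p^{\la_1},\dots,p^{\la_N})V$ with $U,V\in\GL_N(\Z_p)$ and unique integers $\la_1\ge\dots\ge\la_N$, its \emph{singular numbers}. Start at the identity and multiply, at rate $1$, by independent copies of $U\diag(p,1,\dots,1)V$ with $U,V$ independent and Haar distributed. The main theorem of \cite{VP}, its Theorem 1.2, says that the singular numbers then evolve as follows: at rate proportional to $p^{-i}$, add $1$ to $\la_i$ and sort the result. These reflecting walks also govern local limits of matrix products as $N\to\infty$ \cite{VP2}.

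The same paper shows that, at the level of singular numbers, isotropic processes on $\GL_N(\Q_p)$ are parametrized by a rate and a jump law $M$. The description by reflection is obtained there for $M=\delta_{(1,0,\dots,0)}$. We will see that in its literal form it is false for most $M$, so the first task is to find the right free motion.

\subsection{Invariant processes on reductive groups}
Let $G$ be the group of points of a connected reductive group over a non-archimedean local field, and let $K$ be a special maximal compact subgroup. Bruhat--Tits theory \cite{Tits} attaches to $(G,K)$ the following data.
\begin{itemize}
\item A Euclidean space $V$ and a reduced root system $\Sigma\subset V$, which need not span $V$. We write $W$ for its Weyl group, $\Sigma^+$ for the positive roots, $\alpha_i$ for the simple roots and $C$ for the open positive chamber.
\item A lattice $\La\subset V$ which contains the coroots $\alpha^\vee=2\alpha/\ip\alpha\alpha$ and pairs integrally with $\Sigma$. We put $\La^+=\La\cap\overline C$ and $\tW=\La\rtimes W$.
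\item An integer \emph{thickness} $q(H)\ge2$ for each \emph{wall} $H=H_{\alpha,j}=\{x:\ip x\alpha=j\}$, where $\alpha\in\Sigma^+$ and $j\in\Z$. Thickness is $\tW$-invariant.
\end{itemize}
The walls cut $V$ into open \emph{alcoves}, one of which is $A=\{x:0<\ip x\alpha<1\text{ for all }\alpha\in\Sigma^+\}$. For $g\in\tW$ let $q_g$ be the product of the thicknesses of the walls separating $A$ from $gA$. The Cartan decomposition $G=\bigsqcup_{\la\in\La^+}K\pi^\la K$ defines the singular numbers $\SN:G\to\La^+$.

In the \emph{split case}, where $G$ is split and $K$ is its group of integral points, $\La$ is the cocharacter lattice and every thickness equals the size $q$ of the residue field. For $\GL_N(\Q_p)$ we have $\La=\Z^N$, $\Sigma^+=\{e_i-e_j:i<j\}$ and $q=p$.

\begin{defi}\label{def:iso}
A process $X(\tau)$, $\tau\ge0$, on $G$ is \emph{isotropic} if $X(0)=1$, its increments $X(\tau+s)X(\tau)^{-1}$ are stationary, independent of the past and invariant in law under conjugation by $K$, and $\Pr(X(\tau)\in K)\to1$ as $\tau\to0$.
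\end{defi}

The last condition is a weak form of stochastic continuity. As in \cite{VP}, the law of $\SN(X)$ is determined by a rate $c\ge0$ and a probability measure $M$ on $\La^+$, and all pairs $(c,M)$ occur; see Proposition \ref{prop:classify}.

\subsection{Reflecting billiards}
For each $\mu\in\La^+$ fix a generic point $a=a_\mu\in A$. This means that $a$ has trivial stabilizer in $\tW$ and that no point of the segment $[a,a+\mu]$ lies on two walls. The point $a$ only breaks ties, and may be taken as close to $0$ as one likes.

\begin{defi}\label{def:flight}
Choose $w\in W$ with probability proportional to $q_w^{-1}$. The \emph{free flight} of shape $\mu$ from $\la\in\La$ is the path of a ball which starts at $\la+wa$ with velocity $w\mu$ and moves for unit time. If the ball meets a wall $H=H_{\alpha,j}$ while $\ip\cdot\alpha$ is increasing, it passes through. If $\ip\cdot\alpha$ is decreasing, it passes through with probability $1/q(H)$, independently of the past, and otherwise bounces off specularly.

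The \emph{reflected flight} of shape $\mu$ from $\la\in\La^+$ differs in two ways. Its initial position and velocity are first moved by the element of $W$ which carries $\la+wa$ into $C$, and it always bounces off the walls of $C$.

Either flight ends at $\nu+w'a$ for unique $\nu\in\La$ and $w'\in W$ (see Section \ref{sec:billiards}). We say that it \emph{lands} at $\nu$.
\end{defi}

\begin{defi}\label{def:processes}
At the $n$th point of a Poisson process of rate $c$, independently sample $\mu_n\sim M$ and a free flight $\gamma_n$ of shape $\mu_n$ from $0$. This marked Poisson process is the \emph{free billiard}. Let $\xi_n$ be the landing point of $\gamma_n$, and let $Z(\tau)$ be the sum of the $\xi_n$ up to time $\tau$, a compound Poisson process on $\La$.

The \emph{reflected billiard} $\cS(\tau)$ is the Markov chain on $\La^+$, started at $0$, which at rate $c$ samples $\mu\sim M$ and moves from its state $\la$ to the landing point of a reflected flight of shape $\mu$ from $\la$.
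\end{defi}

\begin{thm}\label{thm:billiard}
If $X$ is an isotropic process on $G$ with parameters $(c,M)$, then $\SN(X)$ and $\cS$ have the same finite-dimensional distributions.
\end{thm}

This is (I)$=$(II). Its one-step content is a probabilistic form of known formulas for the structure constants of spherical Hecke algebras; see Remark \ref{rmk:galleries}. It does not yet express the reflected motion in terms of the free one. Once the two balls separate, they toss their coins at different times, and the free path need not contain a coin at the moment when the reflected ball needs one.

\subsection{The path transformation}
Nevertheless the free path determines the reflected path.

\begin{thm}\label{thm:main}
For $\la,\mu\in\La^+$, the insertion algorithm of Section \ref{sec:rsk} defines a deterministic map $\Gamma$ from free flights to reflected flights of shape $\mu$ from $\la$, with the following properties.
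\begin{enumerate}[label=(\roman*)]
\item $\Gamma$ is non-anticipating, does not depend on the thicknesses, and does not alter a path before it first leaves $\overline C$.
\item $\Gamma$ carries the law of the free flight to the law of the reflected flight. Hence $\cS$ can be built from the free billiard with no further randomness, by moving at the $n$th Poisson time from $\la$ to the landing point of $\Gamma(\la+\gamma_n)$. The resulting process has the law of $\SN(X)$.
\item In this coupling
\begin{equation}\label{eq:skorokhod}
\cS(\tau)=Z(\tau)+\sum_i L_i(\tau)\,\alpha_i^\vee ,
\end{equation}
where each $L_i$ is integer-valued, nondecreasing and starts at $0$. Moreover $L_i$ increases only at jumps for which $\la\in H_{\alpha_i,0}$ or the reflected flight touches $H_{\alpha_i,0}$.
\end{enumerate}
\end{thm}

The map comes from a weight-preserving bijection $\gamma\leftrightarrow(P,Q)$, Theorem \ref{thm:rsk}, which is built one step at a time like RSK. The path $\Gamma\gamma$ is the recording path $Q$ folded into the chamber. In rank one $\Gamma$ is Pitman's transform, applied afresh to each flight (Remark \ref{rmk:rankone}). Part (iii) is a Skorokhod decomposition with normal reflection.

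\subsection{Reflected Poisson walks}
One might hope to discard the flights and reflect a lattice walk, as in \cite{VP}. We determine exactly when this can be done. Call $\mu\in\La^+$ \emph{minuscule} if $\ip\mu\alpha\le1$ for all $\alpha\in\Sigma^+$. Write $\eta^+$ for the dominant element of $W\eta$, and $\eta\preceq\eta'$ if $\eta'-\eta\in\sum_i\Z_{\ge0}\alpha_i^\vee$.

\begin{thm}\label{thm:minuscule}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Suppose $M$ is supported on minuscule elements. In the coupling of Theorem \ref{thm:main}, $Z$ jumps by $\xi=w\mu$ and $\cS$ then jumps from $\la$ to $(\la+\xi)^+$. Among all $\La^+$-valued paths $\kappa$ such that $\kappa-Z$ starts at $0$ and is $\preceq$-nondecreasing, $\cS$ is the least at every time.
\item Conversely, let $\phi:\La^+\times\La\to\La^+$ satisfy $\phi(\la,\eta)=\la+\eta$ whenever $\la+\eta\in\La^+$, and $|\phi(0,\eta)|\le|\eta|$. Suppose that $c>0$ and that the generator of $\cS$ on $\La^+$ is
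\[
f\longmapsto\sum_{\eta\in\La}\mathcal N(\eta)\big(f(\phi(\,\cdot\,,\eta))-f\big)
\]
for some finite measure $\mathcal N$. Then $M$ is supported on minuscule elements.
\end{enumerate}
\end{thm}

For $\GL_N(\Q_p)$ and $\mu=e_1$, the probability that $w\mu=e_i$ is proportional to $p^{-i}$, so Theorems \ref{thm:billiard} and \ref{thm:minuscule}(a) recover \cite[Theorem 1.2]{VP}. For that process we also prove an analogue of Greene's theorem, Proposition \ref{prop:greene}. Split simple groups of types $E_8$, $F_4$ and $G_2$ have no nonzero minuscule jumps. Their simplest process is described by Poisson clocks in Proposition \ref{prop:quasi}.

\subsection{The total push}
Let $\varpi_i\in\operatorname{span}\Sigma$ be dual to the simple coroots. In \eqref{eq:D} we define an explicit vector $D=\sum_iD_i\alpha_i^\vee$ depending only on $(G,K)$. In the split case
\begin{equation}\label{eq:Dsplit}
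D=\sum_{\alpha\in\Sigma^+}\left(\frac1{q^{\hgt(\alpha^\vee)}-1}-\frac1{q^{\hgt(\alpha^\vee)+1}-1}\right)\alpha^\vee,
\qquad \hgt(\eta)=\frac12\sum_{\alpha\in\Sigma^+}\ip\eta\alpha .
\end{equation}

\begin{thm}\label{thm:push}
For every $c$ and $M$ we have $\E L_i(\infty)\le D_i$. In particular $\cS-Z$ is almost surely eventually constant.

Suppose that $c>0$ and that no irreducible component of $\Sigma$ is orthogonal to the support of $M$. Then $\E L_i(\infty)=D_i$. In this case the coupling is optimal: every coupling $(\cS',Z')$ of the same two processes has $\E\sup_\tau|\ip{\cS'(\tau)-Z'(\tau)}{\varpi_i}|\ge D_i$.
\end{thm}

For example, on $\GL_N(\Q_p)$, if $c>0$ and $M$ is not supported on constant tuples, then
\[
\E\lim_{\tau\to\infty}\big(\cS_i(\tau)-Z_i(\tau)\big)=\frac1{p^i-1}-\frac1{p^{N+1-i}-1}.
\]
No moment of $M$ is assumed. So every limit law for $Z$ with a diverging normalization, Gaussian or not, holds for the singular numbers.

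\begin{rmk}\label{rmk:galleries}
Free flights are the positively folded galleries of Gaussent--Littelmann \cite{GL}, which go back to the distinguished subexpressions of Deodhar \cite{Deo}. Kapovich--Millson \cite{KM}, Schwer \cite{Sch} and Ram \cite{Ram} express spherical structure constants as sums over folded paths or galleries in the dominant chamber, with arbitrary parameters in \cite{Sch}. Proposition \ref{prop:onestep} is a stochastic normalization of these formulas, and we include a short proof for completeness. Lam's reduced random walk and the random billiards of Defant, see \cite{Def}, are similar models with a different rule for bouncing.
\end{rmk}

\begin{rmk}
RSK algorithms for Hall--Littlewood polynomials in type $A$ were found by Bufetov--Petrov \cite{BP} and Bufetov--Matveev \cite{BM}. Those algorithms are randomized and depend on the Hall--Littlewood parameter. Ours is a bijection, because it acts on galleries, which carry more information than tableaux. Its two local moves have precedents. Turning braid relations into bijections is the idea behind Lenart's Yang--Baxter moves \cite{Len}, and simplifying a word by $ss\to s$ and $ss\to\emptyset$ is familiar from the calculus of weaves \cite{CGGS}. We know of no earlier version of Theorem \ref{thm:rsk} or Theorem \ref{thm:main}.
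\end{rmk}

\begin{rmk}
Laws of large numbers and central limit theorems for singular numbers, under moment assumptions, are due to Cartwright--Woess \cite{CW}, Parkinson \cite{Par} and Shen \cite{Shen}. The closest result to Theorem \ref{thm:push} is \cite[Theorem 1.5]{Shen}, for split groups. It compares the singular numbers $\la(k)$ of a product with the Iwasawa projection of the same product, a walk with the same step law as $Z$. It bounds the height of the difference by $\hgt(\la(k))^\varepsilon$ for large $k$. Our coupling is a different one, in which the difference is monotone and bounded in time.
\end{rmk}

\subsection{Is the transformation canonical?}
In higher rank $\Gamma$ uses auxiliary choices, chiefly of sequences of braid relations between reduced words. All our statements hold for every choice. We have not proved that $\Gamma$ itself is independent of them.

\subsection{Notation}
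We write $t_\la\in\tW$ for translation by $\la$, $s_\alpha$ for the reflection in $H_{\alpha,0}$, and $W_\la$ for the stabilizer of $\la$ in $W$. For a set $J$ of indices, $\Sigma_J$ and $W_J$ are the root subsystem and Weyl group generated by the $\alpha_i$ with $i\in J$. For $\la\in\La^+$, the phrase $\la\to\infty$ means $\min_i\ip\la{\alpha_i}\to\infty$.

\subsection{Outline}
Section \ref{sec:prelim} states the results we quote, and Section \ref{sec:classify} reduces isotropic processes to pairs $(c,M)$. Sections \ref{sec:billiards}, \ref{sec:rsk}, \ref{sec:walks} and \ref{sec:push} prove Theorems \ref{thm:billiard}, \ref{thm:main}, \ref{thm:minuscule} and \ref{thm:push} in turn.

\section{$p$-adic group preliminaries}\label{sec:prelim}

Let $S$ be the set of reflections in the walls bounding $A$. It generates a Coxeter group $\Wa$ which acts simply transitively on alcoves, and $\tW=\Wa\rtimes\Omega$, where $\Omega$ is the stabilizer of $A$. The length $\ell(g)$ is the number of walls separating $A$ from $gA$. For $s\in S$, the alcoves $gA$ and $gsA$ are separated by a single wall, of thickness $q_s$.

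The following facts are standard; see \cite[\S3.3]{Tits} and \cite[\S\S3.5, 4.2]{Car}.

\begin{prop}\label{prop:IM}
There is a compact open subgroup $I\le K$ such that
\[
G=\bigsqcup_{g\in\tW}IgI,\qquad K\pi^\la K=\bigsqcup_{g\in Wt_\la W}IgI,\qquad [IgI:I]=q_g .
\]
Let $e_g$ be Haar measure restricted to $IgI$ and normalized to have mass $1$. Then $e_g*e_\omega=e_{g\omega}$ for $\omega\in\Omega$, and for $s\in S$,
\begin{equation}\label{eq:IM}
e_g*e_s=\begin{cases}e_{gs}&\text{if }\ell(gs)>\ell(g),\\ q_s^{-1}e_{gs}+(1-q_s^{-1})e_g&\text{if }\ell(gs)<\ell(g).\end{cases}
\end{equation}
Convolution of bi-$K$-invariant measures is commutative.
\end{prop}

Let $\sigma_\la$ be the normalized Haar measure on $K\pi^\la K$, and define a Markov kernel $\Pi_\mu$ on $\La^+$ by
\[
\sigma_\la*\sigma_\mu=\sum_\nu\Pi_\mu(\la,\nu)\,\sigma_\nu .
\]
Thus $\Pi_\mu(\la,\cdot)=\Pi_\la(\mu,\cdot)$ is the law of $\SN(\pi^\la k\pi^\mu)$ for Haar distributed $k\in K$. It has finite support.

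In Section \ref{sec:push} only, we need Macdonald's formula. Put $q_\alpha=q(H_{\alpha,0})$ and $q'_\alpha=q(H_{\alpha,1})$, and use the same values for $-\alpha$. These numbers are constant on $W$-orbits. Define
\[
\zeta_0=\frac14\sum_{\alpha\in\Sigma^+}\log(q_\alpha q'_\alpha)\,\alpha,\qquad
\mathbf c(\zeta)=\prod_{\alpha\in\Sigma^+}
\frac{\big(1-(q_\alpha q'_\alpha)^{-1/2}e^{-\ip{\alpha^\vee}\zeta}\big)\big(1+(q'_\alpha/q_\alpha)^{1/2}e^{-\ip{\alpha^\vee}\zeta}\big)}{1-e^{-2\ip{\alpha^\vee}\zeta}} .
\]

\begin{prop}[{\cite[Theorem 4.1.2]{Mac}, \cite[Theorem 4.2]{Cas}}]\label{prop:mac}
Let $\zeta\in V$ be orthogonal to no root. Then
\[
\Phi_\zeta(\la)=\frac{e^{-\ip\la{\zeta_0}}}{\sum_{w\in W}q_w^{-1}}\sum_{w\in W}\mathbf c(w\zeta)\,e^{\ip\la{w\zeta}},\qquad\la\in\La^+,
\]
is a spherical function: $\Phi_\zeta(0)=1$ and $\sum_\nu\Pi_\mu(\la,\nu)\Phi_\zeta(\nu)=\Phi_\zeta(\la)\Phi_\zeta(\mu)$.
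\end{prop}

\section{Classifying isotropic processes}\label{sec:classify}

The next statement is the form of \cite[Theorem 1.1]{VP} that we need. The extension beyond $\GL_N$ is remarked on there, and we give a direct proof.

\begin{prop}\label{prop:classify}
If $X$ is isotropic, there are $c\ge0$ and a probability measure $M$ on $\La^+$ such that $\SN(X)$ is the Markov chain started at $0$ with generator $c\sum_\mu M(\mu)(\Pi_\mu-\mathrm{Id})$. Every pair $(c,M)$ arises in this way.
\end{prop}

\begin{proof}
The law $\chi_\tau$ of $X(\tau)$ is invariant under conjugation by $K$, so it commutes with $\sigma_0$. Hence $\psi_\tau=\sigma_0*\chi_\tau$ is a semigroup in the Banach algebra of bi-$K$-invariant finite signed measures, whose unit is $\sigma_0$. We have $\|\psi_\tau-\sigma_0\|=2\Pr(X(\tau)\notin K)\to0$. The semigroup is therefore norm-continuous, and equals $\exp(\tau\psi')$ with $\psi'=\lim_{\tau\to0}(\psi_\tau-\sigma_0)/\tau$. This limit has total mass $0$ and a nonnegative coefficient on each $\sigma_\mu$ with $\mu\ne0$. So it has the form $c\sum_\mu M(\mu)(\sigma_\mu-\sigma_0)$.

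Given the past up to time $\tau$, with $X(\tau)=x$, the law of $\SN(X(\tau+s))$ is read off from
\[
\sigma_0*\chi_s*\delta_x*\sigma_0=\psi_s*\sigma_{\SN(x)} .
\]
This proves the first claim. For the second, multiply on the left at rate $c$ by independent elements with law $\sum_\mu M(\mu)\sigma_\mu$.
\end{proof}

\section{Singular numbers and reflecting billiards}\label{sec:billiards}

We first encode flights combinatorially.

\begin{defi}\label{def:gallery}
Let $\mathbf s=(s_1,\dots,s_m)$ be a word in $S$. A \emph{gallery of type $\mathbf s$} is a sequence $(g_0,\dots,g_m)$ of elements of $\tW$, called \emph{frames}, in which each step is either a \emph{pass}, $g_k=g_{k-1}s_k$, or a \emph{bounce}, $g_k=g_{k-1}$. The \emph{wall of step $k$} is the wall $H_{\alpha,j}$ between $g_{k-1}A$ and $g_{k-1}s_kA$. The step \emph{descends} if $\ip\cdot\alpha>j$ on $g_{k-1}A$, and \emph{ascends} otherwise.
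\end{defi}

Fix $\mu\in\La^+$. The segment $a+r\mu$, $0\le r\le1$, crosses distinct walls $H_1,\dots,H_m$ at times $0<r_1<\dots<r_m<1$. It visits alcoves $h_kA$, where $h_k=s_1\cdots s_k$ and $s_k\in S$. We have $\ell(h_k)=k$, and $t_\mu=h_m\omega$ for some $\omega\in\Omega$. By Proposition \ref{prop:IM},
\begin{equation}\label{eq:factor}
e_{t_\mu}=e_{s_1}*\dots*e_{s_m}*e_\omega .
\end{equation}

Let $\rho_k$ be the reflection in $H_k$. Consider a ball which sets off along $g_0(a+r\mu)$, with $g_0\in\tW$, and either passes or bounces at each wall. By induction it meets walls exactly at the times $r_k$, one at a time. Its position at time $r$ is
\[
g_0\rho_{k_1}\cdots\rho_{k_j}(a+r\mu),
\]
where $r_{k_1}<\dots<r_{k_j}$ are the times of its bounces before $r$. Just after time $r_k$ it lies in $g_kA$, where $g_k=g_0\rho_{k_1}\cdots\rho_{k_j}h_k$. Since $\rho_kh_k=h_{k-1}$, the $g_k$ form a gallery of type $(s_1,\dots,s_m)$ with the same passes and bounces as the ball. We identify flights with these galleries. The ball ends at $g_m\omega(a)$, so it lands at
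\begin{equation}\label{eq:landing}
g_m\omega(0)=g_0\rho_{k_1}\cdots\rho_{k_j}(\mu),
\end{equation}
where now all bounces are listed.

Let $\cD=\{y\in\tW:yA\subset C\}$, a set of representatives for $W\backslash\tW$. The free flight from $\la$ has initial frame $t_\la w$. The reflected flight has all its frames $y_k$ in $\cD$, and $y_0$ is the representative of $Wt_\la w$. In particular it lands in $\La^+$.

\begin{prop}\label{prop:onestep}
The landing point of the reflected flight of shape $\mu$ from $\la$ has law $\Pi_\mu(\la,\cdot)$.
\end{prop}

We first treat the initial frame.

\begin{lemma}\label{lem:initial}
Write $w=uv$, where $u\in W_\la$ and $v$ is the shortest element of $W_\la w$. Then $y_0=t_\la v=u^{-1}t_\la w$, and $\E[\sigma_0*e_{y_0}]=\sigma_\la$.
\end{lemma}

\begin{proof}
An element $y\in\cD$ lies in $Wt_\la W$ exactly when $y(0)=\la$. Such elements are the $t_\la v$ for which every positive root orthogonal to $\la$ is positive on $vA$, that is, for which $v$ is shortest in $W_\la v$. This gives the first claim. Since $q_{uv}=q_uq_v$, the probability of a given $v$ is proportional to $q_v^{-1}$.

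For $y\in\cD$ and $u'\in W$, the lengths of $u'$ and $y$ add and $q_{u'y}=q_{u'}q_y$. So $\sigma_0*e_y$ is the normalized Haar measure on $KyI=\bigsqcup_{u'\in W}Iu'yI$, a set of volume proportional to $q_y$. Thus $\sigma_\la$ is the mixture of the measures $\sigma_0*e_{t_\la v}$ with weights proportional to $q_{t_\la v}$.

The walls separating $A$ from $\la+A$ are the $H_{\alpha,j}$ with $1\le j\le\ip\la\alpha$. To get those separating $A$ from $\la+vA$, remove $\la+H_{\alpha,0}$ for each $\alpha\in\Sigma^+$ which is negative on $vA$. Hence $q_{t_\la v}=q_{t_\la}q_v^{-1}$, and the two mixtures agree.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:onestep}]
Let $y=y_{k-1}$ and $s=s_k$, and let $H_{\alpha,j}$ be the wall of step $k$, so that $j\ge0$. If $j\ge1$, the step descends exactly when $\ell(ys)<\ell(y)$, so \eqref{eq:IM} is the rule of Definition \ref{def:flight}. If $j=0$, then $ys=s_\alpha y$. In that case $\sigma_0*e_y*e_s=\sigma_0*e_{s_\alpha y}=\sigma_0*e_y$, which matches the forced bounce. In all cases
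\[
\sigma_0*e_{y_{k-1}}*e_{s_k}=\E[\sigma_0*e_{y_k}\mid y_{k-1}].
\]
By Lemma \ref{lem:initial} and \eqref{eq:factor},
\[
\sigma_\la*\sigma_\mu=\sigma_\la*e_{t_\mu}*\sigma_0=\E[\sigma_0*e_{y_m\omega}*\sigma_0]=\E[\sigma_{y_m\omega(0)}].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:billiard}]
By Propositions \ref{prop:classify} and \ref{prop:onestep}, the two chains start at $0$ and have the same bounded generator.
\end{proof}

Let $\xi_\mu$ be the landing point of a free flight of shape $\mu$ from $0$. If $\la$ is far enough from the walls of $C$, in terms of $\mu$, then no flight from $\la$ reaches them. For such $\la$,
\begin{equation}\label{eq:deep}
\Pi_\mu(\la,\la+\eta)=\Pr(\xi_\mu=\eta).
\end{equation}

\section{An RSK correspondence for flights}\label{sec:rsk}

\begin{defi}
A gallery is \emph{free} if it bounces only at descending steps. Its weight $\wt$ is the product, over descending steps $k$, of $q_{s_k}^{-1}$ for a pass and $1-q_{s_k}^{-1}$ for a bounce.

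Let $B=-A$. Step $k$ of a gallery is \emph{inward} if its wall separates $g_{k-1}A$ from $B$. \emph{Centered} galleries and their weights are defined like free ones, with ``inward'' in place of ``descending''.
\end{defi}

In either case $\wt$ is a probability measure on the galleries with a given initial frame and type. For free galleries it is the law of the free flight with that initial frame.

For $z\in\tW$, let $b_z$ be the element of $z\Wa$ with $b_zA=B$, and fix a reduced word $\mathbf r_z$ for $b_z^{-1}z$. Then $b_{zs}=b_z$ for $s\in S$, and a step of type $s$ from $z$ is inward exactly when $\ell(b_z^{-1}zs)<\ell(b_z^{-1}z)$. Define
\[
\cP(z)=\{\text{free galleries of type }\mathbf r_z\text{ starting at }b_z\}.
\]
These play the role of the semistandard tableaux of a given shape, and centered galleries play the role of recording tableaux.

\begin{thm}\label{thm:rsk}
Let $\la\in\La^+$ and $w\in W$, and let $\mathbf s$ be any word in $S$. The algorithm of Definition \ref{def:insertion} is a bijection $\gamma\mapsto(P,Q)$ between
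\begin{itemize}
\item free galleries $\gamma$ of type $\mathbf s$ starting at $t_\la w$, and
\item pairs in which $Q$ is a centered gallery of type $\mathbf s$ starting at $t_\la w$, and $P\in\cP(z)$ for $z$ the last frame of $Q$.
\end{itemize}
The galleries $\gamma$ and $P$ have the same last frame, and $\wt(\gamma)=\wt(P)\wt(Q)$.
\end{thm}

The algorithm is assembled from two local moves, one for each defining relation of the Hecke algebra.

\begin{lemma}[Braid move]\label{lem:braid}
Let $\mathbf r=(s,s',s,\dots)$ and $\mathbf r'=(s',s,s',\dots)$ be the two sides of a braid relation, and let $g,g'\in\tW$. There is a weight-preserving bijection, not depending on the thicknesses, between the free galleries from $g$ to $g'$ of type $\mathbf r$ and those of type $\mathbf r'$.
\end{lemma}

\begin{proof}
Call the $\tW$-orbit of a wall its \emph{color}. Thickness depends only on color. The color of the wall of a step depends only on the letter of that step, so letters have colors too. The words $\mathbf r$ and $\mathbf r'$ have equally many letters of each color, because $s$ and $s'$ are conjugate when the words have odd length.

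Take an indeterminate for each color, and write $v_s$ for that of the letter $s$. The generic algebra of $(\Wa,S)$ \cite[\S7.1]{Hum} over the polynomial ring in these variables is an associative algebra with basis $(T_h)_{h\in\Wa}$ and
\[
T_hT_s=\begin{cases}T_{hs}&\text{if }\ell(hs)>\ell(h),\\T_{hs}+v_sT_h&\text{if }\ell(hs)<\ell(h).\end{cases}
\]
Only finitely many walls $H_{\alpha,j}$ occur in galleries of type $\mathbf r$ or $\mathbf r'$ from $g$. Choose $f\in g\Wa$ with $fA$ so deep in $-C$ that $\ip\cdot\alpha<j$ on $fA$ for all of them. A step of type $s''$ from a frame $h$ of such a gallery then descends exactly when $\ell(f^{-1}hs'')<\ell(f^{-1}h)$.

We may assume $g'\in g\Wa$, as otherwise there are no galleries. The coefficient of $T_{f^{-1}g'}$ in $T_{f^{-1}g}\,T_sT_{s'}T_s\cdots$ is the sum of $\prod_{\text{bounces }k}v_{s_k}$ over free galleries of type $\mathbf r$ from $g$ to $g'$. Since $T_sT_{s'}T_s\cdots=T_{s'}T_sT_{s'}\cdots$, the two types have equally many such galleries with a prescribed number of bounces of each color. Match them in the lexicographic order of their sequences of passes and bounces.

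It remains to compare weights. Fix a color. For matched galleries the numbers of steps and of bounces of this color agree, so the numbers of passes agree. The number of ascending passes minus the number of descending passes is the signed count of walls of this color between $gA$ and $g'A$, so it also agrees. Hence the numbers of descending passes agree, and so do the weights.
\end{proof}

Any two reduced words for an element of $\Wa$ are joined by a sequence of braid relations, by the Matsumoto--Tits theorem. Fix one sequence for each pair. Applying Lemma \ref{lem:braid} to the corresponding portions of a gallery \emph{rewrites} a free gallery of one reduced type as a free gallery of the other. Rewriting is bijective and preserves the weight and both end frames.

\begin{lemma}[Quadratic move]\label{lem:quad}
Let $g\in\tW$ and $s\in S$. The gallery of type $(s,s)$ from $g$ with two passes is free and has weight $q_s^{-1}$. Erasing one bounce is a bijection from the other free galleries of type $(s,s)$ from $g$ to the free galleries of type $(s)$ from $g$. It preserves the last frame and divides the weight by $1-q_s^{-1}$.
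\end{lemma}

\begin{proof}
Exactly one of two successive passes through a wall descends, which gives the first claim. If the step from $g$ ascends, the only other free gallery is (pass, bounce), and the only free gallery of type $(s)$ is (pass). If it descends, the others are (bounce, pass) and (bounce, bounce), and those of type $(s)$ are (pass) and (bounce).
\end{proof}

The next lemma starts the algorithm, and will later give \eqref{eq:skorokhod}. Let $\Wa_J$ be the group generated by the reflections in the walls with normal in $\Sigma_J$.

\begin{lemma}\label{lem:location}
Let $P\in\cP(z)$ have last frame $x$.
\begin{enumerate}[label=(\alph*)]
\item For $\omega\in\Omega$, the point $x\omega(0)$ lies in the convex hull of the $W$-orbit of $z\omega(0)$.
\item Suppose that $\ip\cdot\alpha>-1$ on $zA$ for every $\alpha\in\Sigma^+\setminus\Sigma_J$. Then $x\in\Wa_Jz$. If this holds with $J=\emptyset$, then $\cP(z)$ consists of a single gallery, which has weight $1$ and ends at $z$.
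\end{enumerate}
\end{lemma}

\begin{proof}
(a) The element $b_z^{-1}x$ is the product of a subword of $\mathbf r_z$, so it is at most $b_z^{-1}z$ in the Bruhat order \cite[\S5.10]{Hum}. Thus $x$ is reached from $z$ by repeatedly reflecting the current frame $g$ in a wall $H_{\alpha,j}$ which separates $gA$ from $B$. The point $\eta=g\omega(0)$ lies in $\overline{gA}$, and $0\in\overline B$, so $j$ lies weakly between $0$ and $\ip\eta\alpha$. The mirror image $s_\alpha\eta+j\alpha^\vee$ of $\eta$ therefore lies on the segment $[s_\alpha\eta,\eta]$. The convex hull is $W$-invariant, so no reflection takes the point out of it.

(b) Write $P=(p_0,\dots,p_n)$, and let $(g_0,\dots,g_n)$ be the gallery of type $\mathbf r_z$ from $b_z$ with no bounces. It crosses only walls separating $B$ from $zA$, each from the side of $B$. On $B$ every positive root takes values in $(-1,0)$. So by hypothesis each of its steps with normal outside $\Sigma_J$ ascends.

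Since $W_J$ permutes $\Sigma^+\setminus\Sigma_J$, the group $\Wa_J$ permutes the walls with normal outside $\Sigma_J$ and preserves their upper sides. Suppose $p_{k-1}=hg_{k-1}$ with $h\in\Wa_J$. Then step $k$ of $P$ can descend only if its wall has normal in $\Sigma_J$. The frame $p_k$ is $hg_k$ after a pass, and the mirror image of $hg_k$ in that wall after a bounce. In both cases $p_k\in\Wa_Jg_k$, and induction gives $x\in\Wa_Jz$. If $J=\emptyset$, no step descends, which gives the last claim.
\end{proof}

\begin{defi}[Insertion]\label{def:insertion}
Let $\gamma$ be a free gallery starting at $t_\la w$, with $\la\in\La^+$. Every positive root exceeds $-1$ on $\la+wA$. Begin with $Q=(t_\la w)$, and with $P$ the unique element of $\cP(t_\la w)$ given by Lemma \ref{lem:location}(b). Read the steps of $\gamma$ in order. If the next step has type $s$ and $Q$ currently ends at $z$, append that step to $P$, obtaining a free gallery of type $\mathbf r_zs$, and continue as follows.
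\begin{enumerate}
\item If the step of type $s$ from $z$ is not inward, then $\mathbf r_zs$ is reduced. Rewrite the gallery in type $\mathbf r_{zs}$, and extend $Q$ by a pass.
\item If it is inward, then $\mathbf r_{zs}s$ is a reduced word for $b_z^{-1}z$. Rewrite all but the appended step, so that the gallery has type $\mathbf r_{zs}ss$, and look at its last two steps.
\begin{enumerate}
\item If both are passes, erase both, and extend $Q$ by a pass.
\item Otherwise erase one bounce among them, rewrite the gallery in type $\mathbf r_z$, and extend $Q$ by a bounce.
\end{enumerate}
\end{enumerate}
The resulting gallery is the new $P$.
\end{defi}

\begin{proof}[Proof of Theorem \ref{thm:rsk}]
Induct on the length of $\mathbf s$. For the empty word the statement is Lemma \ref{lem:location}(b). Assume it for $\mathbf s$, and let $s\in S$.

A free gallery of type $\mathbf ss$ is a free gallery $\gamma$ of type $\mathbf s$ together with a free step of type $s$ from its last frame, which is also the last frame of $P$. So these galleries are in bijection with pairs $(P',Q)$, where $Q$ is centered of type $\mathbf s$ with some last frame $z$, and $P'$ is a free gallery of type $\mathbf r_zs$ from $b_z$. The weight of the original gallery is $\wt(P')\wt(Q)$.

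Fix $Q$. In case (1), rewriting is a weight-preserving bijection from the set of all $P'$ to $\cP(zs)$. The only centered extension of $Q$ is the pass, and it has the same weight as $Q$. In case (2), Lemmas \ref{lem:braid} and \ref{lem:quad} give a bijection from the set of all $P'$ to $\cP(zs)\sqcup\cP(z)$. It divides weights by $q_s^{-1}$ on the first part and by $1-q_s^{-1}$ on the second. These are the factors gained by the two centered extensions of $Q$, which end at $zs$ and $z$ respectively. No move changes the last frame of $P'$, so the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\gamma=(x_0,\dots,x_m)$ be a free flight from $\la$, with recording gallery $Q=(z_0,\dots,z_m)$. Write $z_k=u_ky_k$ with $u_k\in W$ and $y_k\in\cD$, and define
\[
\Gamma\gamma=(y_0,\dots,y_m).
\]

(ii) Summing the weight identity of Theorem \ref{thm:rsk} over $P\in\cP(z_m)$ shows that, given $w$, the gallery $Q$ has law $\wt$. The frame $y_0$ is the initial frame of the reflected flight. Let $H$ be the wall between $y_{k-1}A$ and $y_{k-1}s_kA$, so that step $k$ of $Q$ has wall $u_{k-1}H$.

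If $0\in H$, then $H=H_{\alpha_i,0}$ for some $i$, and $y_{k-1}s_k=s_{\alpha_i}y_{k-1}$. Whatever $Q$ does, $y_k=y_{k-1}$ and $u_k\in\{u_{k-1},u_{k-1}s_{\alpha_i}\}$. If $0\notin H$, then $u_k=u_{k-1}$, and $(y_k)$ passes or bounces as $Q$ does. In this case $B$ lies on the same side of $u_{k-1}H$ as $0$. So the step of $Q$ is inward exactly when $H$ separates $y_{k-1}A$ from $0$, that is, when the step of $(y_k)$ descends. Hence $(y_k)$ is a reflected flight with the correct law. The remaining claims follow from Theorem \ref{thm:billiard}, since $\la+\gamma_n$ is a free flight from $\la$.

(i) Step $k$ of $Q$ is computed from $x_0,\dots,x_k$ by moves which do not involve the thicknesses. Suppose that $z_{k-1}=x_{k-1}\in\cD$. Then every positive root exceeds $-1$ on $z_kA$. Lemma \ref{lem:location}(b) with $J=\emptyset$, applied to the gallery $P$ obtained after $k$ steps, gives $x_k=z_k$. So $Q$, and with it $\Gamma\gamma$, follows $\gamma$ until $\gamma$ leaves $\overline C$.

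(iii) Let $\gamma$ land at $\la+\xi=x_m\omega(0)$, and let $\Gamma\gamma$ land at $\nu=y_m\omega(0)$, so that $z_m\omega(0)=u_m\nu$. Let $J$ be the set of $i$ such that $H_{\alpha_i,0}$ contains $\la$ or is touched by $\Gamma\gamma$. By Lemma \ref{lem:initial} we have $u_0\in W_\la\subset W_J$, and the proof of (ii) then gives $u_m\in W_J$. So all roots in $\Sigma^+\setminus\Sigma_J$ are positive on $z_mA$. By Lemma \ref{lem:location}(b),
\[
\la+\xi\in\Wa_J\nu\subset\nu+\sum_{i\in J}\Z\alpha_i^\vee .
\]
By Lemma \ref{lem:location}(a), $\la+\xi$ lies in the convex hull of $W\nu$, which is contained in $\nu-\sum_i\R_{\ge0}\alpha_i^\vee$. Therefore
\begin{equation}\label{eq:onepush}
\nu-\la-\xi\in\sum_{i\in J}\Z_{\ge0}\,\alpha_i^\vee .
\end{equation}
Summing over jumps gives \eqref{eq:skorokhod}.
\end{proof}

When $\la=0$ we have $\nu=\mu$, because $\sigma_0*\sigma_\mu=\sigma_\mu$. So the last argument also shows that $\xi_\mu$ lies in the convex hull of $W\mu$, and in particular
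\begin{equation}\label{eq:norm}
|\xi_\mu|\le|\mu| .
\end{equation}

\begin{rmk}\label{rmk:rankone}
If $\Sigma^+=\{\alpha\}$, there are no braid moves, and a free flight bounces at most once. The gallery $Q$ copies $\gamma$ unless $\gamma$ reaches $H_{\alpha,-1}$. From then on $Q$ goes straight, and any bounce is stored in $P$. After folding,
\[
(\Gamma\gamma)(r)=\gamma(r)-\min\Big(0,\inf_{r'\le r}\ip{\gamma(r')}\alpha\Big)\alpha^\vee ,
\]
which is Pitman's transform.
\end{rmk}

\section{Small jumps and reflected Poisson walks}\label{sec:walks}

\begin{proof}[Proof of Theorem \ref{thm:minuscule}]
(a) If $\mu$ is minuscule, the walls $H_k$ are the $H_{\alpha,1}$ with $\ip\mu\alpha=1$, so every $\rho_k$ fixes $\mu$. By \eqref{eq:landing}, a gallery with initial frame $g_0$ lands at $g_0(\mu)$ however it bounces. Thus $\gamma$ and $Q$ both land at $\la+w\mu$, and $\Gamma\gamma$ lands at $(\la+w\mu)^+$.

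By \eqref{eq:skorokhod}, $\cS$ is one of the paths $\kappa$. Minimality follows by induction over the jumps from this claim: if $\la,\nu\in\La^+$, $\xi\in W\mu$ and $\nu\succeq\la+\xi$, then $\nu\succeq(\la+\xi)^+$. To prove it, suppose $\ip{\la+\xi}{\alpha_i}<0$ for some $i$. This forces $\ip\la{\alpha_i}=0$ and $\ip\xi{\alpha_i}=-1$. Now $\ip{\nu-\la-\xi}{\alpha_i}>0$, while $\ip{\alpha_j^\vee}{\alpha_i}\le0$ for $j\ne i$. So $\alpha_i^\vee$ occurs in $\nu-\la-\xi$, and
\[
\nu\succeq\la+\xi+\alpha_i^\vee=\la+s_{\alpha_i}\xi=s_{\alpha_i}(\la+\xi).
\]
Replace $\xi$ by $s_{\alpha_i}\xi$ and repeat. The point $\la+\xi$ increases within a finite $W$-orbit, so it reaches $(\la+\xi)^+$.

(b) Let $\mu\sim M$ and $\xi=\xi_\mu$. Fix $\eta\ne0$ and consider the rate of the jump $\la\to\la+\eta$ as $\la\to\infty$. By \eqref{eq:deep} and dominated convergence it tends to $c\Pr(\xi=\eta)$. By the assumed form of the generator it tends to $\mathcal N(\eta)$. So these two numbers are equal.

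Now apply the generator to $f(\nu)=1-e^{-|\nu|}$ at $\la=0$:
\[
c\,\E f(\mu)=\sum_{\eta\ne0}\mathcal N(\eta)f(\phi(0,\eta))\le c\,\E f(\xi).
\]
With \eqref{eq:norm}, this forces $|\xi|=|\mu|$ almost surely.

Suppose some $\mu$ in the support of $M$ has $n=\ip\mu\alpha\ge2$ for some $\alpha\in\Sigma^+$. Then $H_{\alpha,1}=H_k$ for some $k$. A ball with $w=s_\alpha$ and no earlier bounce is descending at time $r_k$. So with positive probability $w=s_\alpha$ and the only bounce occurs at time $r_k$. On this event \eqref{eq:landing} gives $\xi=s_\alpha\rho_k(\mu)=\mu-\alpha^\vee$, and
\[
|\xi|^2=|\mu|^2-(n-1)|\alpha^\vee|^2<|\mu|^2 .
\]
This is a contradiction.
\end{proof}

For the smallest non-minuscule jump, a change of rates on the walls is all that is needed. The rates below, like those in the minuscule case, amount to Pieri coefficients for Hall--Littlewood polynomials.

\begin{prop}\label{prop:quasi}
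In the split case with $\Sigma$ irreducible, let $\theta$ be the highest root, $M=\delta_{\theta^\vee}$ and $c>0$. Up to a constant time change, $\cS$ evolves as follows. For each $\beta\in W\theta$ it moves from $\la$ to $(\la+\beta^\vee)^+$ at rate $q^{\hgt(\beta^\vee)}$, except that the rate is multiplied by $q$ when $\beta$ is negative and $\ip\la\beta=0$.
\end{prop}

\begin{proof}
We have $\ip{\theta^\vee}\alpha\le1$ for all positive $\alpha\ne\theta$, so every $H_k$ other than $H_{\theta,1}$ contains $\theta^\vee$. The law of $\cS$ does not depend on $a$, so take $a$ small enough that $H_1=H_{\theta,1}$. Put $\beta=w\theta$ and $\beta'=v\theta$, with $v$ as in Lemma \ref{lem:initial}. By \eqref{eq:landing}, the reflected flight lands at $\la$ if its first step is a bounce, and at $\la+\beta'^\vee=(\la+\beta^\vee)^+$ otherwise.

The first step descends exactly when $\beta'$ is negative. We have $\ip\la{\beta'}=\ip\la\beta$. If this number is $0$, then $\beta'$ is a positive root, since it is orthogonal to $\la$ and positive on $vA$. So the step descends exactly when $\ip\la\beta<0$. If its wall is a wall of $C$, then $\la+\beta'^\vee$ is the mirror image of $\la$, and $(\la+\beta^\vee)^+=\la$ in any case. Given $\beta$, we may therefore say that the move to $(\la+\beta^\vee)^+$ is made with probability $q^{-1}$ if $\ip\la\beta<0$, and with probability $1$ otherwise.

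The probability of $\beta$ is proportional to $q^{-n(\beta)}$, where $n(\beta)=\#\{\alpha\in\Sigma^+:\ip{\beta^\vee}\alpha<0\}$ is the least length of a $w$ with $w\theta=\beta$. Finally,
\[
\hgt(\theta^\vee)-\hgt(\beta^\vee)=\frac12\sum_{\alpha\in\Sigma^+}\big(|\ip{\beta^\vee}\alpha|-\ip{\beta^\vee}\alpha\big)=n(\beta)+\mathbf 1_{\beta<0}.
\]
So that probability is proportional to $q^{\hgt(\beta^\vee)+\mathbf 1_{\beta<0}}$, and the stated rates follow.
\end{proof}

For the process of \cite{VP} the transformation has a closed form, parallel to Greene's theorem for RSK \cite{Gre}. Call a word in the positive integers \emph{steep} if its $j$th letter is at least $j$ for every $j$.

\begin{prop}\label{prop:greene}
Let $G=\GL_N(\Q_p)$ and $M=\delta_{e_1}$, and suppose the jumps of $Z$ up to time $\tau$ are $e_{i_1},\dots,e_{i_n}$. For every $k\ge0$, the sum $\sum_i\min(\cS_i(\tau),k)$ is the largest total length of $k$ disjoint steep subsequences of $i_1\cdots i_n$.
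\end{prop}

\begin{proof}
View the state $\la$ as a Young diagram with column lengths $\la'_1,\la'_2,\dots$, so that the sum in question is $\la'_1+\dots+\la'_k$. By Theorem \ref{thm:minuscule}(a), the letter $i$ adds a box to column $\la_i+1$, in a row of index at most $i$. So the letters which fill a given column form a steep subsequence, and the first $k$ columns attain the stated total.

For the upper bound, induct on $n$ for all $k$ at once. Let $\la$ be the state before the last letter $i=i_n$, and take $k$ disjoint steep subsequences. If none uses the last letter, the inductive hypothesis suffices. It also suffices if $\la_i<k$, since then the first $k$ columns gain a box. Otherwise $\la'_k\ge i$. The subsequence ending in the last letter has length at most $i\le\la'_k$, and by induction the others have total length at most $\la'_1+\dots+\la'_{k-1}$.
\end{proof}

\section{The total push}\label{sec:push}

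The reflection $s_{\alpha_i}$ permutes $\Sigma^+\setminus\{\alpha_i\}$, so
\begin{equation}\label{eq:zeta}
\ip{\alpha_i^\vee}{\zeta_0}=\tfrac12\log(q_{\alpha_i}q'_{\alpha_i})>0 .
\end{equation}
In particular $\zeta_0\in C$ and $\mathbf c(\zeta_0)>0$. Define
\begin{equation}\label{eq:D}
D=-\nabla\log\mathbf c(\zeta_0).
\end{equation}
In the split case the factor of $\mathbf c$ indexed by $\alpha$ is $(1-q^{-1}e^{-\ip{\alpha^\vee}\zeta})/(1-e^{-\ip{\alpha^\vee}\zeta})$, and $\ip{\alpha^\vee}{\zeta_0}=\hgt(\alpha^\vee)\log q$. This gives \eqref{eq:Dsplit}. For $\GL_N$ that sum telescopes to the formula after Theorem \ref{thm:push}.

\begin{lemma}\label{lem:potential}
There is a bounded function $R:\La^+\to V$ with $R(0)=D$ and $R(\la)\to0$ as $\la\to\infty$, such that for all $\la,\mu\in\La^+$,
\begin{equation}\label{eq:potential}
\sum_\nu\Pi_\mu(\la,\nu)\,\nu-\la-\E\xi_\mu=R(\la)-\sum_\nu\Pi_\mu(\la,\nu)R(\nu).
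\end{equation}
Moreover $\ip{R(\la)}{\varpi_i}\ge0$ for all $\la$ and $i$.
\end{lemma}

\begin{proof}
If $w\ne1$, choose $i$ with $w\alpha_i$ negative. By \eqref{eq:zeta}, the factor of $\mathbf c(w\zeta_0)$ indexed by $-w\alpha_i$ vanishes. So only the term $w=1$ contributes to $\Phi_{\zeta_0}$, which is therefore constant and equal to $1$. In particular $\mathbf c(\zeta_0)=\sum_wq_w^{-1}$. Differentiating the formula of Proposition \ref{prop:mac} in $\zeta$ gives
\[
\mathsf m(\la):=\nabla_\zeta\Phi_\zeta(\la)\big|_{\zeta=\zeta_0}=\la-D+R(\la),\qquad
R(\la)=\sum_{w\ne1}e^{-\ip\la{\zeta_0-w\zeta_0}}d_w ,
\]
with vectors $d_w$ independent of $\la$. For $w\ne1$, the vector $\zeta_0-w\zeta_0$ is a nonzero nonnegative combination of simple roots. So $R$ is bounded and tends to $0$ as $\la\to\infty$. Since $\Phi_\zeta(0)=1$, we have $\mathsf m(0)=0$, that is, $R(0)=D$.

Differentiating the product formula gives
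\begin{equation}\label{eq:additive}
\sum_\nu\Pi_\mu(\la,\nu)\,\mathsf m(\nu)=\mathsf m(\la)+\mathsf m(\mu).
\end{equation}
Letting $\la\to\infty$ and using \eqref{eq:deep} shows that $\mathsf m(\mu)=\E\xi_\mu$. With this, \eqref{eq:additive} rearranges to \eqref{eq:potential}.

By \eqref{eq:onepush}, the left side of \eqref{eq:potential} pairs nonnegatively with $\varpi_i$. Fix $\la$ and let $\mu\to\infty$. Then $\Pi_\mu(\la,\cdot)=\Pi_\la(\mu,\cdot)$ is eventually the law of $\mu+\xi_\la$, so
\[
\ip{R(\la)}{\varpi_i}\ge\E\ip{R(\mu+\xi_\la)}{\varpi_i}\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:push}]
Condition on the number and the shapes of the jumps before time $\tau$. Everything then takes finitely many values, and we may sum \eqref{eq:potential} over the jumps. The right side telescopes. Since $L_i\ge0$ and $R$ is bounded, we may then remove the conditioning, which gives
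\begin{equation}\label{eq:mean}
\E L_i(\tau)=D_i-\E\ip{R(\cS(\tau))}{\varpi_i}\le D_i .
\end{equation}
Monotone convergence gives $\E L_i(\infty)\le D_i$. Each $L_i$ is integer-valued and nondecreasing, so it is eventually constant.

Now assume the nondegeneracy hypothesis, and fix $j$. The orbit $W\alpha_j$ spans the same space as the irreducible component containing $\alpha_j$. So $\ip{w\mu}{\alpha_j}\ne0$ for some $w\in W$ and some $\mu$ in the support of $M$. A flight without bounces has positive probability and lands at $w\mu$. Hence the compound Poisson process $\ip{Z(\tau)}{\alpha_j}$ makes jumps of some size $n\ne0$ at some rate $\delta>0$. By Fourier inversion,
\[
\sup_{k\in\Z}\Pr\big(\ip{Z(\tau)}{\alpha_j}=k\big)\le\frac1{2\pi}\int_{-\pi}^{\pi}e^{-\delta\tau(1-\cos nx)}\,dx\longrightarrow0 .
\]
Since $\cS-Z$ is almost surely bounded and $\cS$ is dominant, $\ip{\cS(\tau)}{\alpha_j}\to\infty$ in probability for every $j$. So $\E R(\cS(\tau))\to0$, and \eqref{eq:mean} gives $\E L_i(\infty)=D_i$.

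Finally, if $Y,Y'$ are real random variables with $\E|Y-Y'|<\infty$, then
\[
\E[Y-Y']=\int_\R\big(\Pr(Y>x)-\Pr(Y'>x)\big)\,dx ,
\]
which depends only on the two marginal laws. So in any coupling $\E|\ip{\cS'(\tau)-Z'(\tau)}{\varpi_i}|\ge\E L_i(\tau)$. Letting $\tau\to\infty$ completes the proof.
\end{proof}

\end{document}
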